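\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The theorem of eight from three squares]{The triangular theorem of eight\\ from sums of three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_x=x(x+1)/2$. Bosma and Kane proved that a sum $b_1T_{x_1}+\cdots+b_kT_{x_k}$ with positive integer coefficients takes every nonnegative integer value as soon as it takes the values $1$, $2$, $4$, $5$ and $8$. We give a short proof. All cases but one follow from the three-square theorem by explicit substitutions, and the last follows from Minkowski's convex body theorem. No genus theory, modular forms or theta identities are needed. The same constructions recover the lower bound of Bosma and Kane for the number of representations.
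\end{abstract}
\maketitle

\section{Introduction}
\noindent
The triangular numbers $0,1,3,6,10,\dots$ are the values of $T_x=x(x+1)/2$ at the integers. Fermat asserted that three of them suffice to express any positive integer, and Gauss proved this in 1796. His result is the case $M\equiv3\pmod 8$ of the three-square theorem \cite[Chapter IV, Appendix]{Serre}, which we use in the following form.

\begin{theorem*}[Legendre, Gauss]
A positive integer $M\not\equiv0,4,7\pmod 8$ is a sum of three squares of integers.
\end{theorem*}

\noindent
For positive integers $b_1,\dots,b_k$ we write $[b_1,\dots,b_k]$ for the {\it triangular sum} $\sum b_iT_{x_i}$. It {\it represents} $n$ if it takes the value $n$ on $\Z^k$, and it is {\it universal} if it represents every $n\geq0$. Liouville \cite{Liouville} found all universal sums with three terms.

\begin{theorem*}[Liouville, 1863]
Up to order, the universal sums $[a,b,c]$ are
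\begin{equation}\label{seven}
[1,1,1],\ [1,1,2],\ [1,1,4],\ [1,1,5],\ [1,2,2],\ [1,2,3],\ [1,2,4].
\end{equation}
\end{theorem*}

\noindent
For any number of terms, Bosma and Kane \cite{BK} obtained the following analogue of the Conway--Schneeberger 15-Theorem. Our purpose is to simplify its proof.

\begin{theorem}[Bosma--Kane]\label{eight}
A triangular sum is universal exactly when $1$, $2$, $4$, $5$ and $8$ are among its values.
\end{theorem}

\noindent
Put $B=\sum b_i$. Completing squares shows that $[b_1,\dots,b_k]$ represents $n$ if and only if
\begin{equation}\label{odd}
8n+B=b_1X_1^2+\cdots+b_kX_k^2\qquad\text{with all $X_i$ odd}.
\end{equation}

\begin{corollary}
If \eqref{odd} is solvable for $n=1,2,4,5,8$, then it is solvable for all $n\geq0$.
\end{corollary}

A few lines of escalation reduce Theorem \ref{eight} to the universality of the sums \eqref{seven} and of $[1,1,3,d]$ for $d=3,6,7,8$. Bosma and Kane treat these using a series of ternary forms that are alone in their genera, Siegel's theorem on local densities, and an identity between modular forms of weight $2$. Matsuda \cite{Matsuda} later gave another treatment of $[1,1,3,d]$. He assumes Liouville's theorem, the determination of the integers represented by $x^2+y^2+3z^2$, the universality of $x^2+y^2+3z^2+3w^2$, and relations between representation numbers that come from theta functions.

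Both arguments pass through $[1,1,3]$, and therefore need a ternary theorem that is not a transform of the three-square theorem (see Remark \ref{why}). We avoid $[1,1,3]$ altogether. The cases $d=6$ and $d=8$ follow from their subsums $[1,3,6]$ and $[1,1,8]$, which can be reached from three squares. The case $d=7$ follows from $[1,2,3]$ by the identity
\begin{equation}\label{key}
2T_{2w+1}+1=T_{w+2}+7T_w.
\end{equation}
The case $d=3$ needs no ternary form at all.

The proof thus rests on two textbook results: the three-square theorem, and Minkowski's convex body theorem. Some form of the first is unavoidable, since Theorem \ref{eight} contains the theorem of Gauss. Liouville's theorem is not assumed. Section \ref{proofsec} contains the whole proof. In Section \ref{countsec}, which is not needed for Theorem \ref{eight}, we count the solutions constructed and obtain the quantitative version \cite[Theorem 2.1]{BK} as well.

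\section{Theorem of Eight}\label{proofsec}
\noindent
Throughout, $X,Y,Z,U,W$ denote {\it odd} integers. We begin with the ternary sums. Substitutions of the kind used here are classical, and we claim no novelty for the cases \eqref{seven}. In particular, \eqref{jacobi} is an identity of Jacobi, which Guo, Pan and Sun \cite{GPS} applied in the same way to mixed sums. Parts (b) and (c) occur in \cite{Ju} and \cite{BK} respectively, with proofs by genus theory.

\begin{lemma}\label{ternary}
\mbox{}
\begin{enumerate}
\item[(a)] The seven sums \eqref{seven} are universal.
\item[(b)] The sum $[1,1,8]$ represents every even $n\geq0$.
\item[(c)] The sum $[1,3,6]$ represents every $n\geq0$ with $n\not\equiv2\pmod3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We solve \eqref{odd} in each case. Squares are $0$, $1$ or $4$ modulo $8$, so the three-square theorem gives the expressions in the left column below, with $u\in\Z$. The middle column follows by expanding.
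$$
\begin{array}{l|l|l}
8n+3=X^2+Y^2+Z^2 & \text{unchanged} & [1,1,1]\\
8n+6=X^2+Y^2+4Z^2 & \text{unchanged} & [1,1,4]\\
4n+2=X^2+Y^2+4u^2 & 8n+4=(X+2u)^2+(X-2u)^2+2Y^2 & [1,1,2]\\
8n+5=X^2+4Y^2+16u^2 & 8n+5=X^2+2(Y+2u)^2+2(Y-2u)^2 & [1,2,2]
\end{array}
$$
Doubling the last line also gives $8(2n)+10=(X+4u)^2+(X-4u)^2+8Y^2$, which is (b).

For $[1,2,4]$, write $16n+14=X^2+Y^2+4Z^2$, with signs chosen so that $X\equiv Y\pmod4$. With $U=(X+Y)/2$ and $v=(X-Y)/4$ we get $8n+7=U^2+2Z^2+4v^2$, and reduction modulo $8$ shows that $v$ is odd.

For $[1,1,5]$, write $5(8n+7)=X^2+Y^2+Z^2$. The nonzero squares modulo $5$ are $\pm1$, and no three of these add up to $0$. So we may assume that $5\mid Z$ and then, after a change of sign, that $X\equiv2Y\pmod5$. Now
$$
8n+7=\Big(\frac{X-2Y}{5}\Big)^2+\Big(\frac{2X+Y}{5}\Big)^2+5\Big(\frac Z5\Big)^2,
$$
and the three fractions are odd integers.

For (c), write $4n+5=X^2+u^2+v^2$, where $u$ and $v$ are even. As $4n+5\not\equiv1\pmod3$, the number of terms prime to $3$ is $0$, $2$ or $3$. Hence we may choose signs so that $3\mid X+u+v$. Then
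\begin{equation}\label{jacobi}
8n+10=(X-u)^2+3\Big(\frac{X+u-2v}{3}\Big)^2+6\Big(\frac{X+u+v}{3}\Big)^2,
\end{equation}
again with odd integers in all three brackets.

For $[1,2,3]$, apply (c) to $3n+1$ to get $24n+18=X^2+3Y^2+6Z^2$. Then $3\mid X$ and $8n+6=Y^2+2Z^2+3(X/3)^2$.
\end{proof}

\noindent
For $[1,1,3,3]$ we adapt the familiar lattice proof of the four-square theorem \cite{Davenport} to the Eisenstein integers; compare \cite{Deutsch}, where the form $x^2+y^2+3z^2+3w^2$ is treated with quaternions. Minkowski's theorem \cite[Chapter XXIV]{HW} says that a convex set in $\mathbb{R}^4$, symmetric about $0$, contains a nonzero point of a lattice whenever its volume exceeds $16$ times the covolume of that lattice.

Let $E=\Z[\omega]$, where $\omega=(-1+\sqrt{-3})/2$. The norm of $\alpha=a+b\omega$ is $N\alpha=\alpha\bar\alpha=a^2-ab+b^2$, and it is even only if $\alpha\in2E$.

\begin{lemma}\label{quaternary}
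The sum $[1,1,3,3]$ is universal.
\end{lemma}

\begin{proof}
We have $4N\alpha=(2a-b)^2+3b^2=(2b-a)^2+3a^2$, so four times an odd norm has the form $X^2+3Z^2$. By \eqref{odd} it is therefore enough to write every even number $m=2n+2$ as a sum of two odd norms. Since $3=N(\sqrt{-3})$, we may assume that $3\nmid m$.

There is a $\gamma\in E$ with $N\gamma\equiv-1\pmod m$. Indeed, modulo $2$ we take $\gamma=1$. Modulo a prime $p>3$, each of $x^2$ and $-1-3y^2$ takes $(p+1)/2$ values, so some $\gamma=x+y\sqrt{-3}$ works. The partial derivatives $2a-b$ and $2b-a$ of the norm do not both vanish at a solution modulo $p\neq3$, so Hensel's lemma and the Chinese remainder theorem give $\gamma$ modulo $m$.

The lattice
$$
\Lambda_\gamma=\{(\alpha,\beta)\in E^2:\alpha\equiv\gamma\beta \pmod m\}\subset\mathbb{C}^2
$$
has index $m^2$ in $E^2$, hence covolume $\frac34m^2$, and $m$ divides $N\alpha+N\beta$ at each of its points. The ball $|\alpha|^2+|\beta|^2<2m$ has volume $2\pi^2m^2>12m^2$. So $\Lambda_\gamma$ contains a point with $N\alpha+N\beta=m$.

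Conjugating $\alpha\equiv\gamma\beta$ and multiplying by $\gamma$ gives $\gamma\bar\alpha\equiv-\bar\beta\pmod m$. Thus both fractions in
\begin{equation}\label{bezout}
\bar\alpha\cdot\frac{\alpha-\gamma\beta}{m}+\beta\cdot\frac{\bar\beta+\gamma\bar\alpha}{m}=1
\end{equation}
belong to $E$, and $\alpha,\beta$ cannot both lie in $2E$. Their norms have an even sum, so both are odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
Only sufficiency needs proof. We escalate as in \cite{Bhargava,BK}. Suppose that $[b_1,\dots,b_k]$, with $b_1\leq\dots\leq b_k$, represents $1,2,4,5,8$. If an initial segment $[b_1,\dots,b_j]$ misses one of these numbers, say $r$, then $j<k$ and $b_{j+1}\leq r$. Now the empty sum misses $1$, the sum $[1]$ misses $2$, $[1,2]$ misses $4$, $[1,1]$ misses $5$, and $[1,1,3]$ misses $8$. So our sum begins with one of \eqref{seven}, or with $[1,1,3,d]$ where $3\leq d\leq8$. Since unused variables can be set to $0$, it suffices to show that these are universal.

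Lemma \ref{ternary}(a) covers \eqref{seven}, and also $d=4,5$ through the subsum $[1,1,d]$. Lemma \ref{quaternary} covers $d=3$. In the three remaining cases $0$ and $1$ are clearly represented, so let $n\geq2$.

For $d=6$, the subsum $[1,3,6]$ represents $n$ or $n-1$, and the remaining term supplies $0$ or $1$. (This step is taken from \cite{BK}.)

For $d=8$, the subsum $[1,1,8]$ represents whichever of $n$ and $n-3$ is even, and the remaining term supplies $0$ or $3$.

For $d=7$, write $n-1=T_x+2T_y+3T_z$. Since $T_y=T_{-1-y}$, we may take $y=2w+1$ odd, and \eqref{key} gives $n=T_x+T_{w+2}+3T_z+7T_w$.
\end{proof}

\begin{remark}
Both sides of \eqref{key} equal $4w^2+6w+3$. The identity accounts for part of the term $q\psi(q^2)\psi(q^{14})$ in the classical dissection of $\psi(q)\psi(q^7)$, where $\psi(q)=\sum_{x\geq0}q^{T_x}$ is Ramanujan's theta function; see \cite{Sun} for this dissection and other uses of it.
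\end{remark}

\begin{remark}\label{why}
The form $x^2+y^2+z^2$ has a nontrivial $3$-adic zero, while $x^2+y^2+3z^2+3w^2$ has none. So no rational linear substitution turns the latter into a nonzero multiple of the former. This is why the method of Lemma \ref{ternary} reaches neither $[1,1,3]$ nor $[1,1,3,3]$.
\end{remark}

\section{Number of Representations}\label{countsec}
\noindent
For the quantitative statement we need one more classical result. By Gauss's formula for the number $r_3(M)$ of representations by three squares and Siegel's lower bound for class numbers \cite{Siegel}, for every $\epsilon>0$ we have
\begin{equation}\label{siegel}
r_3(M)\gg_\epsilon M^{\frac12-\epsilon}\qquad\text{for }M\not\equiv0,4,7\pmod8,
\end{equation}
with an ineffective constant; see \cite{Duke}. Let $v_3$ denote the $3$-adic valuation.

\begin{theorem}[Bosma--Kane]\label{count}
For each $\epsilon>0$ there is a $c_\epsilon>0$ with the following property. A triangular sum that represents $1,2,4,5,8$ takes each value $n\geq1$ at no fewer than
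$$
\min\Big\{c_\epsilon n^{\frac12-\epsilon},\ \frac{16(n+1)}{3^{v_3(n+1)}}\Big\}
$$
points of $\Z^k$.
\end{theorem}

\noindent
In \cite{BK} the second entry is $16n^{1-a_n}$, where $(n+1)^{a_n}=3^{v_3(n+1)}$. This is at most the entry above.

\begin{proof}
We may assume that $\epsilon<\frac12$, that $n\geq2$, and that the sum is one of \eqref{seven} or is $[1,1,3,d]$ with $d=3,6,7,8$. Except for $[1,1,3,3]$, the construction in Section \ref{proofsec} starts from an arbitrary representation by three squares of a fixed $M\geq n$ with $M\not\equiv0,4,7\pmod8$. It then makes boundedly many permutations and changes of sign, and applies injective affine maps. Its fibres thus have bounded size, and \eqref{siegel} gives the first bound.

It remains to treat $[1,1,3,3]$. Let $R(m)$ count the pairs $(\alpha,\beta)\in E^2$ whose norms are odd and have sum $m$. If $N\alpha$ is odd, exactly two of $\alpha,\omega\alpha,\omega^2\alpha$ have the form $(X+Z\sqrt{-3})/2$. Hence $n$ has $\frac49R(2n+2)\geq\frac49R(m)$ representations, where now $m=(2n+2)/3^{v_3(n+1)}$. We must show that $R(m)\geq18m$.

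Write $m=m_1m_2$, where all prime factors of $m_i$ are congruent to $i$ modulo $3$. Let $e\mid m_1$, and run the proof of Lemma \ref{quaternary} with modulus $em_2$. The congruence $N\gamma\equiv-1\pmod p$ has $p-1$ solutions if $p\equiv1\pmod3$, when $E/pE\cong\mathbb{F}_p\times\mathbb{F}_p$. It has $p+1$ solutions if $p\equiv2\pmod3$, when $E/pE\cong\mathbb{F}_{p^2}$. Each solution has $p^{j-1}$ lifts modulo $p^j$. As $m_2$ is even, there are at least $\frac32\varphi(e)m_2$ choices of $\gamma$ modulo $em_2$, where $\varphi$ is Euler's function.

Each $\Lambda_\gamma$ contains at least $12$ points with $N\alpha+N\beta=em_2$: from one such point we get the six unit multiples of each of the independent vectors $(\alpha,\beta)$ and $(\bar\beta,-\bar\alpha)$. By \eqref{bezout}, every such point satisfies $\bar\alpha E+\beta E=E$. It therefore determines $\gamma$, through $\gamma\beta\equiv\alpha$ and $\gamma\bar\alpha\equiv-\bar\beta$. So we have at least $18\varphi(e)m_2$ distinct points.

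Primes congruent to $1$ modulo $3$ split in the Euclidean ring $E$, so we can fix $\lambda\in E$ with $N\lambda=m_1/e$. The pairs $(\alpha',\beta')=(\bar\lambda\alpha,\lambda\beta)$ are counted by $R(m)$, and the ideal $\overline{\alpha'}E+\beta'E=\lambda E$ determines $e$. Consequently
$$
R(m)\geq18m_2\sum_{e\mid m_1}\varphi(e)=18m,
$$
as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bhargava} M. Bhargava, {\it On the Conway--Schneeberger fifteen theorem}, Contemp. Math. {\bf 272} (2000), 27--37.
\bibitem{BK} W. Bosma and B. Kane, {\it The triangular theorem of eight and representation by quadratic polynomials}, Proc. Amer. Math. Soc. {\bf 141} (2013), 1473--1486; arXiv:0905.3594.
\bibitem{Davenport} H. Davenport, {\it The geometry of numbers}, Math. Gazette {\bf 31} (1947), 206--210.
\bibitem{Deutsch} J. I. Deutsch, {\it A quaternionic proof of the universality of some quadratic forms}, arXiv:math/0406429.
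\bibitem{Duke} W. Duke, {\it Some old problems and new results about quadratic forms}, Notices Amer. Math. Soc. {\bf 44} (1997), 190--196.
\bibitem{GPS} S. Guo, H. Pan and Z.-W. Sun, {\it Mixed sums of squares and triangular numbers (II)}, Integers {\bf 7} (2007), A56.
\bibitem{HW} G. H. Hardy and E. M. Wright, {\it An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.
\bibitem{Ju} J. Ju, {\it Even universal sums of triangular numbers}, arXiv:2408.11310.
\bibitem{Liouville} J. Liouville, {\it Nouveaux th\'eor\`emes concernant les nombres triangulaires}, J. Math. Pures Appl. (2) {\bf 8} (1863), 73--84.
\bibitem{Matsuda} K. Matsuda, {\it Mixed sums of triangular numbers and certain binary quadratic forms}, Integers {\bf 15} (2015), A49.
\bibitem{Serre} J.-P. Serre, {\it A Course in Arithmetic}, Springer, 1973.
\bibitem{Siegel} C. L. Siegel, {\it \"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. {\bf 1} (1935), 83--86.
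\bibitem{Sun} Z.-H. Sun, {\it Ramanujan's theta functions and linear combinations of three triangular numbers}, arXiv:1812.03820.
\end{thebibliography}

\end{document}
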